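\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{fact}{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title{Sharper Deterministic Bounds for\\ Metrical Service Systems with Multiple Servers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a metrical service system with multiple servers ($(k,l)$-MSSMS), every request is a set of $l$ points, one of which must be visited by one of $k$ servers. On uniform metric spaces, the deterministic competitive ratio is known to lie between $\binom{k+l}{l}-1$ (Feuerstein) and $k\left(\binom{k+l}{l}-1\right)$ (Chiplunkar and Vishwanathan).

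We give a deterministic algorithm for uniform metric spaces with competitive ratio
\[
\left(1+\bigO\left(\frac{k\log^2 2s}{\sqrt{s}\,\log 2l}\right)\right)\binom{k+l}{l},\qquad\text{where } s=\min(k,l).
\]
This improves the upper bound by a factor of $\Omega(\sqrt{s}/\log 2s)$ for all $k$ and $l$. It also shows that the optimal ratio is $(1+o(1))\binom{k+l}{l}$ whenever $\log l$ grows faster than $\sqrt{k}\log^2 2k$, and in particular for fixed $k$ and $l\to\infty$. The analysis rests on a new inequality for systems of set pairs whose members are far apart. We also prove a lower bound of $\Omega\left(\binom{k+l+1}{k}\right)$ for all $k$ and all $l\geq2$. Hence the ratio of our algorithm is always within a factor $\bigO(\sqrt{s}\log 2s)$ of the optimum for $l\geq 2$.
\end{abstract}

\section{Introduction}

A metrical service system with multiple servers ($(k,l)$-MSSMS) consists of a metric space and $k$ servers placed in it. Requests arrive one at a time. Each is a set of $l$ points, and some server must be brought to one of these points before the next request is revealed. The cost is the distance covered by all the servers together. An online algorithm is $c$-competitive if its cost never exceeds $c$ times the offline optimum; see \cite{BorodinE} for background. This paper is about deterministic algorithms on uniform metric spaces, where any two distinct points are at distance $1$. We begin with the related problems.

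\noindent
\textbf{The $k$-server problem:} The case $l=1$ was introduced by Manasse, McGeoch and Sleator \cite{MMS88}, who showed that no deterministic algorithm has a ratio below $k$. On uniform spaces this is paging, and the ratio $k$ is attained \cite{ST85}. On arbitrary spaces, Koutsoupias and Papadimitriou \cite{KP95} bounded the ratio of the Work Function Algorithm by $2k-1$. A recent preprint of Coester, Koutsoupias and Zbysi\'nski \cite{CKZ26} improves this to $k$.

\noindent
\textbf{The Generalized Server Problem:} Here every server has a metric space of its own, and a request names one point in each space. When all these spaces are uniform, the deterministic ratio is at least $2^k-1$ \cite{KT04} and at most $\bigO(k2^k)$ \cite{BEKN18}. Randomized algorithms for this case are studied in \cite{BEKN18,BJS19,Hwang26}. For arbitrary spaces, ratios depending only on $k$ were recently obtained by Bienkowski \cite{Bienkowski26} and by Celli et al.\ \cite{Celli26}.

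\noindent
\textbf{Metrical Service System:} This is the case $k=1$. Its deterministic ratio is $l$ on uniform spaces \cite{CL93}. On arbitrary spaces, the lower bound of $\Omega(2^l)$ due to Fiat et al.\ \cite{FFKRRV98} was matched by Coester and Tudose \cite{CT26}.

\noindent
\textbf{Metrical Service System with Multiple Servers:} General $k$ and $l$ were first considered by Feuerstein \cite{Feuerstein98}. For uniform spaces he proved a deterministic lower bound of $\binom{k+l}{l}-1$, and proposed the Hitting Set algorithm. Chiplunkar and Vishwanathan \cite{CV} showed that this algorithm changes its configuration at most $\binom{k+l}{l}-1$ times per unit of offline cost. Charging $k$ for every change, they obtained the ratio $k\left(\binom{k+l}{l}-1\right)$. They asked for the gap of $k$ between the two bounds to be closed, and suggested that a careful choice of hitting sets should help. They also gave a randomized algorithm with ratio $\bigO(k^3\log l)$, which Hwang \cite{Hwang26} has since improved to $(k+1)\ln(2kl)$. To our knowledge, their deterministic upper bound has not been improved.

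\noindent
\textbf{Our results:} Let $s=\min(k,l)$. Throughout, $\log$ is to base $2$, and the constants hidden in $\bigO(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ depend on neither $k$ nor $l$. In Section \ref{sec_alg} we give an algorithm for uniform spaces with competitive ratio
\[
(1+\bigO(\gamma))\binom{k+l}{l},\qquad\text{where}\qquad \gamma=\frac{k\log^2 2s}{\sqrt{s}\,\log 2l}\leq\frac{k\log 2s}{\sqrt s}.
\]
For $l\geq k$, the factor $k$ of \cite{CV} is thus replaced by $\bigO(\sqrt{k}\log 2k)$. It is replaced by a constant once $\log l\geq\sqrt{k}\log^2 2k$. When $\log l$ grows faster than this, the factor is $1+o(1)$, so Feuerstein's lower bound has the correct leading constant. The main step of the analysis is an inequality for set pairs, which we prove in Section \ref{sec_pairs}.

In Section \ref{sec_lb} we prove a lower bound of $\Omega\left(\frac{k}{s}\binom{k+l}{l}\right)=\Omega\left(\binom{k+l+1}{k}\right)$ for $l\geq2$. The remaining gap is therefore $\bigO(1+\sqrt{s}\log^2 2s/\log 2l)$. We conjecture that the lower bound is tight for all $k$ and all $l\geq2$, but we do not prove this. It is discussed in Section \ref{sec_open}.

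\section{Uniform metric spaces: The Guarded Hitting Set Algorithm}\label{sec_alg}

We assume that the space, which may be infinite, has at least $k+l$ points; otherwise the servers can be placed so that they serve every request. We also assume that the servers start at distinct points.\footnote{Otherwise the algorithm first spreads them out, which affects the guarantee only by an additive constant.} A \textit{configuration} is a set of $k$ points. The cost of going from configuration $X$ to configuration $X'$ is $d(X,X')=|X\setminus X'|$. We write $X+a$ and $X-a$ for $X\cup\{a\}$ and $X\setminus\{a\}$. Let
\[
\beta=\binom{k+l}{l},\qquad p=\frac{k}{k+l},\qquad q=\frac{l}{k+l},\qquad \phi=p^kq^l,\qquad \sigma=\sqrt{\frac{kl}{k+l}}.
\]
These quantities satisfy
\begin{equation}\label{eq_basic}
\sigma^2=kq=lp=(k+l)pq,\qquad \frac{s}{2}\leq\sigma^2\leq s,\qquad \frac{1}{\phi}\leq3\sigma\beta.
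\end{equation}
For the last inequality, Stirling's bounds $1\leq n!/(\sqrt{2\pi n}\,(n/e)^n)\leq e^{1/(12n)}$ give $\beta\phi\geq e^{-1/6}/(\sqrt{2\pi}\,\sigma)\geq1/(3\sigma)$.

Let $D$ be the least integer such that $D\geq2$ and $lp^D\leq1/2$. Since $1/p\geq1+s/k\geq2^{s/k}$ and $p\leq k/l$, we have
\begin{equation}\label{eq_D}
D\leq1+\frac{k}{s}\log 2l,\qquad\text{and}\qquad D=2\ \text{ if } l\geq4k^2.
\end{equation}
Given a family $\cF$ of configurations, we say that $X\in\cF$ is \textit{guarded in $\cF$} if, for every request $R$ disjoint from $X$, there are $l$ members of $\cF$ which are disjoint from $R$ and pairwise at distance at least $D$. Thus the adversary cannot dislodge an algorithm from a guarded configuration without ruling out many scattered configurations at once.

The Guarded Hitting Set (GHS) algorithm uses the phases of Feuerstein \cite{Feuerstein98}. A request is a \textit{fault} if it is disjoint from the current configuration; all other requests are ignored. GHS maintains the family $\cF$ of all configurations that intersect every fault of the current phase. The first phase begins with the first fault. On a fault $R$, the algorithm does the following.
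\begin{enumerate}
\item It deletes from $\cF$ the configurations disjoint from $R$. If none is left, it begins a new phase with $R$, and resets $\cF$ to the family of all configurations intersecting $R$.
\item If some configuration is guarded in $\cF$, it moves to any such configuration. Otherwise, it moves to a member of $\cF$ nearest to its current configuration.
\end{enumerate}

\begin{theorem}\label{thm_main}
On every uniform metric space, the competitive ratio of GHS for $(k,l)$-MSSMS is at most
\[
\left(1+\bigO\left(\frac{k\log^2 2s}{\sqrt{s}\,\log 2l}\right)\right)\binom{k+l}{l}.
\]
\end{theorem}

We need three combinatorial statements. The first bounds the number of moves in a phase, and is used exactly as in \cite{CV}.

\begin{fact}[Skew Bollob\'as Theorem \cite{Lovasz77,Frankl82}]\label{fact_skew}
Consider a sequence of pairs $(A_i,B_i)$ of disjoint sets with $|A_i|=l$ and $|B_i|=k$. If $A_i$ intersects $B_j$ whenever $i<j$, then the sequence has at most $\binom{k+l}{l}$ terms.
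\end{fact}

The second bounds the total length of the long moves. Its proof occupies Section \ref{sec_pairs}.

\begin{lemma}\label{lem_pairs}
Let $(A_1,B_1),\ldots,(A_N,B_N)$ be pairs of disjoint sets with $|A_i|=l$ and $|B_i|=k$. Let $d_{ij}=d(B_i,B_j)$, and let $w_1,\ldots,w_N\in[0,k]$. Suppose that for every $i$,
\begin{enumerate}
\item[(a)] $d_{ij}\geq D$ for all $j\neq i$;
\item[(b)] $A_i$ is disjoint from at most $l$ of the sets $B_1,\ldots,B_N$;
\item[(c)] $\sum_{j<i:\ d_{ij}<w_j}d_{ij}\,p^{d_{ij}}\leq1$.
\end{enumerate}
Then $\sum_{i=1}^N w_i=\bigO\left(\frac{k\log 2s}{\sqrt s}\,\beta\right)$.
\end{lemma}

Condition (c) is vacuous if every $B_j$ is at distance at least $w_j$ from all later sets. When $l$ is large, it permits larger weights. To verify it in that case we use the third statement, a branching argument of the kind used to count minimum hitting sets in \cite{CV}.

\begin{lemma}\label{lem_branch}
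Let $l\geq2$ and $1\leq\delta\leq k$. Consider a sequence of pairs as in Fact \ref{fact_skew}, in which the sets $B_i$ are pairwise at distance at least $\delta$. Then a set $K$ with $|K|\leq k-\delta+1$ is contained in at most $2l^{k-\delta+1-|K|}$ of the sets $B_i$.
\end{lemma}

\begin{proof}
We prove the stronger bound $1+l+\cdots+l^n$ by induction on $n=k-\delta+1-|K|$. Two of the sets share at most $k-\delta$ points, which settles $n=0$. For $n>0$, let $B_i$ be the first set containing $K$, if there is one. Then $A_i$ is disjoint from $K$, and every later set containing $K$ contains $K+a$ for some $a\in A_i$. Apply the induction hypothesis to these $l$ sets $K+a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
An offline algorithm must have moved by the time it serves the very first fault. It must also move between serving the first fault of a phase and serving the first fault of the next phase, since no configuration intersects the latter fault together with all faults of the phase. Its cost is therefore at least the number of phases. It remains to show that GHS pays at most $(1+\bigO(\gamma))\beta$ in each phase.

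Fix a phase, with faults $R_1,\ldots,R_r$. Let $X_0$ be the configuration of GHS before the phase. Let $X_t$ and $\cF_t$ be its configuration and its family after serving $R_t$, and let $R_{r+1}$ be any request disjoint from $X_r$. Then $R_{t+1}\cap X_t=\emptyset$ for $0\leq t\leq r$, and $R_{t+1}\cap X_{t'}\neq\emptyset$ for $t<t'\leq r$. Hence the pairs $(R_{t+1},X_t)$ satisfy the hypothesis of Fact \ref{fact_skew}, and $r\leq\beta-1$. Writing $d_t=d(X_t,X_{t+1})$, it suffices to prove that
\begin{equation}\label{eq_goal}
\sum_{t=0}^{r-1}(d_t-1)=\bigO(\gamma\beta).
\end{equation}
Since $\cF_{t+1}\subseteq\cF_t$, a configuration guarded in $\cF_{t+1}$ is guarded in $\cF_t$. So there is a $g\in\{0,\ldots,r\}$ such that $\cF_t$ has a guarded member exactly when $t\leq g$.

\medskip\noindent
\textit{The moves with $t\leq g$.} We bound $g$ by the method of disjoint events of Tuza \cite{Tuza87}. For $1\leq t\leq g$, the configuration $X_t$ is guarded in $\cF_t$. So we can fix $l$ members of $\cF_t$ that are disjoint from $R_{t+1}$ and pairwise at distance at least $D$. Form a random set $Y$ by including each of the finitely many points involved independently with probability $p$. Let $E_t$ be the event that $Y$ is disjoint from $R_{t+1}$ and contains one of the $l$ configurations fixed for $t$. The union of two of these has at least $k+D$ points, so
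\[
\Pr[E_t]\geq q^l\left(lp^k-\binom{l}{2}p^{k+D}\right)\geq\frac{l\phi}{2}.
\]
For $t<t'$, every member of $\cF_{t'}$ intersects $R_{t+1}$, and hence $E_t$ and $E_{t'}$ are disjoint. Thus $g\leq2/(l\phi)\leq6\sigma\beta/l$ by \eqref{eq_basic}. As $\beta\geq l$ and $\sigma\geq1/2$, the moves with $t\leq g$ cost at most
\[
k(g+1)\leq\frac{8k\sigma}{l}\,\beta\leq\frac{8k}{\sqrt s}\cdot\frac{s}{l}\cdot\beta\leq\frac{8k}{\sqrt s}\cdot\frac{\log 2s}{\log 2l}\cdot\beta\leq8\gamma\beta.
\]
Here we used that $(\log 2n)/n$ is non-increasing on the positive integers.

\medskip\noindent
\textit{The moves with $g<t<r$.} For these, $X_{t+1}$ is a member of $\cF_{t+1}$ nearest to $X_t$. As in the analysis of nearest neighbour tours \cite{RSL77}, it follows that
\begin{equation}\label{eq_nearest}
d(X_t,X_{t'})\geq d_t\qquad\text{for } g<t<t'\leq r.
\end{equation}
Let $T$ be the set of all $t$ with $g<t<r$ and $d_t\geq D$. By \eqref{eq_nearest}, the configurations $X_t$ with $t\in T$ are pairwise at distance at least $D$. They all belong to $\cF_{g+1}$, and none is guarded in $\cF_{g+1}$. Hence, for each $t\in T$, there is a set $A_t$ of $l$ points which is disjoint from $X_t$, and is disjoint from fewer than $l$ of the configurations $X_{t'}$, $t'\in T$. (The set $A_t$ need not have been requested. Unlike $R_{t+1}$, it is guaranteed to intersect all but a few of the \textit{earlier} configurations too.) So the pairs $(A_t,X_t)$, $t\in T$, satisfy conditions (a) and (b) of Lemma \ref{lem_pairs}. The choice of weights depends on the size of $l$.

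\medskip\noindent
\textit{Case 1: $l<4k^2$.} Here $\log 2l\leq3\log 2s$, so $\gamma\geq k\log 2s/(3\sqrt s)$. Take $w_t=d_t$. Condition (c) is vacuous by \eqref{eq_nearest}, and Lemma \ref{lem_pairs} gives $\sum_{t\in T}d_t=\bigO(\gamma\beta)$. There are fewer than $\beta$ moves with $t>g$ and $t\notin T$. By \eqref{eq_D}, each has length at most $D-1\leq(k/s)\log 2l\leq9\gamma$. This proves \eqref{eq_goal}.

\medskip\noindent
\textit{Case 2: $l\geq4k^2$.} Here $s=k$ and $D=2$, so the moves with $t>g$ and $t\notin T$ contribute nothing to \eqref{eq_goal}. Take
\[
\lambda=\frac{\log l}{4\log 2k},\qquad w_t=\min\{k,\ \lambda(d_t-1)\},
\]
and note that $(2k)^{2\lambda}=\sqrt l$.

To verify (c), fix $i\in T$. Group the indices $j$ appearing in the sum according to the values $\delta=d_j$ and $u=d(X_i,X_j)$. By \eqref{eq_nearest} and the definition of $w_j$, we have $2\leq\delta\leq u<\lambda(\delta-1)$. There are at most $k^u$ possibilities for the set $K=X_i\cap X_j$, which has $k-u$ points. Apply Lemma \ref{lem_branch} to the pairs $(R_{j+1},X_j)$ with $j\in T$ and $d_j=\delta$. It shows that each $K$ arises from at most $2l^{u-\delta+1}$ indices $j$. Since $p\leq k/l$ and $2u\leq2^u$, the contribution of the group is at most
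\[
k^u\cdot2l^{u-\delta+1}\cdot up^u\leq2uk^{2u}l^{1-\delta}\leq2^{-u}(2k)^{2u}l^{1-\delta}\leq2^{-u}l^{-(\delta-1)/2}.
\]
As $l\geq4$, these bounds add up to at most $1$ over all $u,\delta\geq2$. So (c) holds, and Lemma \ref{lem_pairs} gives $\sum_{t\in T}w_t=\bigO(\beta\sqrt k\log 2k)$. Dividing by $\lambda$, we see that the indices $t\in T$ with $\lambda(d_t-1)\leq k$ contribute $\bigO(\beta\sqrt k\log^2 2k/\log l)=\bigO(\gamma\beta)$ to \eqref{eq_goal}.

Let $T'$ consist of the other indices in $T$. If $T'\neq\emptyset$, let $\delta=\min_{t\in T'}d_t$. Then $\delta-1$ is at least $1$ and at least $k/\lambda$, so $l^{\delta-1}\geq l^{1/2}\,l^{k/(2\lambda)}=\sqrt l\,(2k)^{2k}$. Lemma \ref{lem_branch} with $K=\emptyset$ gives $|T'|\leq2l^{k-\delta+1}$. Since $l^k\leq k!\,\beta$, these moves cost at most
\[
k|T'|\leq\frac{2k\cdot k!}{(2k)^{2k}}\cdot\frac{\beta}{\sqrt l}\leq\frac{\beta}{\sqrt l}.
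\]
This is $\bigO(\gamma\beta)$ because $\gamma\geq1/\log 2l$, and \eqref{eq_goal} follows.
\end{proof}

\section{Set pairs: An inequality for separated systems}\label{sec_pairs}

In this section we prove Lemma \ref{lem_pairs}. We look at sets that are one point short of containing some $B_j$, and count the points that complete them. If the total weight is large, then many of the $B_j$ are nearly contained in the same set. Since they are far apart, the number of completing points falls quickly as points are deleted from that set. But the logarithm of this number has a small range, so it cannot fall quickly for long.

Rates of change are measured by the following identity, which is obtained by differentiating a multilinear polynomial.

\begin{fact}[Margulis \cite{Margulis74}, Russo \cite{Russo81}]\label{fact_russo}
Let $Y$ contain each element of a finite set $V$ independently with probability $\theta\in(0,1)$. For every real function $F$ on the subsets of $V$,
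\[
\frac{d}{d\theta}\,\E_\theta[F(Y)]
=\frac{1}{\theta}\,\E_\theta\Big[\sum_{v\in Y}\big(F(Y)-F(Y-v)\big)\Big]
=\frac{1}{1-\theta}\,\E_\theta\Big[\sum_{v\in V\setminus Y}\big(F(Y+v)-F(Y)\big)\Big].
\]
\end{fact}

Consider a system satisfying the hypotheses of Lemma \ref{lem_pairs}, and let $W=\sum_iw_i$. Let $V$ be the union of all the sets $A_i$ and $B_i$, and let $Y$ be as in Fact \ref{fact_russo}. Put
\[
\Delta=\frac{pq}{2\sigma},\qquad I=[p-\Delta,\ p],\qquad \eta=\frac{2\sigma}{p}.
\]
From \eqref{eq_basic} we get
\begin{equation}\label{eq_param}
\eta\Delta=q,\qquad \frac{2l}{\eta}=\sigma,\qquad \frac{k\Delta}{\eta}=\frac{p^2}{4},\qquad l\Delta^2=\frac{pq^2}{4}.
\end{equation}
Also $\sigma\geq\max(p,q)$, so every $\theta\in I$ satisfies $p/2\leq\theta\leq p$ and $q\leq1-\theta\leq3q/2$.

For $b\in B_i$, let $\cS_{i,b}$ be the family of all $y\subseteq V$ with $y\cap(A_i\cup B_i)=B_i-b$. The event $Y\in\cS_{i,b}$ has probability $P(\theta)=\theta^{k-1}(1-\theta)^{l+1}$. Conditioned on it, the points outside $A_i\cup B_i$ are still present independently with probability $\theta$. The function $\theta^k(1-\theta)^l$ has its maximum $\phi$ at $\theta=p$. For $\theta\in I$, the inequality $\ln x\leq x-1$ gives
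\[
\ln\frac{\phi}{\theta^k(1-\theta)^l}\leq k\,\frac{p-\theta}{\theta}-l\,\frac{p-\theta}{1-\theta}=\frac{(k+l)(p-\theta)^2}{\theta(1-\theta)}\leq\frac{2(k+l)\Delta^2}{pq}=\frac12.
\]
Moreover, $l\leq k(1-\theta)/\theta\leq3l$ on $I$. Therefore
\begin{equation}\label{eq_facet}
\frac{l\phi}{2}\leq kP(\theta)\leq3l\phi\qquad\text{for all }\theta\in I.
\end{equation}

Let $\cU$ be the family of all subsets of $V$ that contain some $B_j$. A point $a$ \textit{completes} $y$ if $y\notin\cU$ and $y+a\in\cU$. Let $h(y)$ be the number of points that complete $y$. We say that the index $i$ is \textit{tight at $y$} if, for some $b\in B_i$, we have $y\in\cS_{i,b}$ and $y+b$ contains no $B_j$ with $j\neq i$. In this case $b$ is the only point of $B_i\setminus y$, and we call it the \textit{missing point} of $i$. The missing point completes $y$, and distinct indices tight at $y$ have distinct missing points. Define
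\[
M(y)=\sum_{i\text{ tight at }y}w_i.
\]
We estimate three integrals, and then compare them using the Cauchy--Schwarz inequality.

\begin{claim}\label{claim_first}
$\int_I\E_\theta[M(Y)]\,d\theta\geq\Delta l\phi W/4$.
\end{claim}

\begin{proof}
Let $\theta\in I$ and condition on $Y\in\cS_{i,b}$. If $Y+b$ contains $B_j$ with $j\neq i$, then $B_j$ is disjoint from $A_i$, and $Y$ contains all the $d_{ij}\geq D$ points of $B_j\setminus B_i$. By (b), the probability that this happens for some $j$ is at most $lp^D\leq1/2$. For a fixed $i$, the $k$ families $\cS_{i,b}$ are disjoint. So $i$ is tight at $Y$ with probability at least $kP(\theta)/2$, which is at least $l\phi/4$ by \eqref{eq_facet}.
\end{proof}

\begin{claim}\label{claim_budget}
$\int_I\E_\theta[h(Y)+\eta]\,d\theta\leq3q$.
\end{claim}

\begin{proof}
Fact \ref{fact_russo}, applied to the indicator function of $\cU$, gives $\E_\theta[h(Y)]=(1-\theta)\frac{d}{d\theta}\Pr_\theta[Y\in\cU]$. The derivative is non-negative and its integral is at most $1$. So $h$ contributes at most $3q/2$, while $\eta$ contributes $\eta\Delta=q$.
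\end{proof}

\begin{claim}\label{claim_second}
$\displaystyle\int_I\E_\theta\left[\frac{M(Y)^2}{h(Y)+\eta}\right]d\theta\leq18\,p\,l\phi W\ln(1+\sigma)$.
\end{claim}

\begin{proof}
Define
\[
f(y)=\begin{cases}\ln\big(\eta+\min\{h(y),2l\}\big)&\text{if }y\notin\cU,\\ \ln(\eta+2l)&\text{if }y\in\cU.\end{cases}
\]
If $y'\subseteq y$ and $y\notin\cU$, then every point that completes $y'$ also completes $y$. Hence $f$ is non-decreasing under inclusion. By \eqref{eq_param}, its values lie in an interval of length $\ln(1+\sigma)$.

Call $j$ \textit{close to $i$} if $j<i$ and $d_{ij}<w_j$. Let $c_i(y)$ be the number of indices $j$ close to $i$ with $|B_j\setminus y|\leq1$, and define the non-negative function
\[
G_i(y)=\frac{k\,(1+2c_i(y))}{\eta}+4\sum_{v\in y\setminus B_i}\big(f(y)-f(y-v)\big).
\]
We first show that for every $y$,
\begin{equation}\label{eq_pointwise}
\frac{M(y)^2}{h(y)+\eta}\leq\sum_{i\text{ tight at }y}w_i\,G_i(y).
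\end{equation}

Let $J$ be the set of indices tight at $y$. If $J=\emptyset$ there is nothing to prove, so fix $i\in J$. A point outside $A_i$ that completes $y$ must be the only point of $B_j\setminus y$ for some $B_j$ disjoint from $A_i$. By (b) there are at most $l$ such points, and so $h(y)\leq2l$. Consequently, for every $v\in y$,
\begin{equation}\label{eq_log}
\frac{h(y)-h(y-v)}{h(y)+\eta}\leq\ln\frac{h(y)+\eta}{h(y-v)+\eta}=f(y)-f(y-v).
\end{equation}
Now let $j\in J$ have missing point $a$, and let $v\in y\cap B_j$. As $B_j$ is the only one of our sets inside $y+a$, the point $a$ completes $y$ but not $y-v$. The missing points are distinct, so for each $v\in y$ the difference $h(y)-h(y-v)$ is at least the number of $j\in J$ with $v\in B_j$. For $j\in J-i$, at least $d_{ij}-1\geq d_{ij}/2$ points of $B_j\setminus B_i$ lie in $y$; here we use $D\geq2$. Summing over $v\in y\setminus B_i$, we obtain
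\[
\sum_{j\in J-i}d_{ij}\leq2\sum_{v\in y\setminus B_i}\big(h(y)-h(y-v)\big).
\]
If $j\in J$ and $j<i$, then either $w_j\leq d_{ij}$, or $j$ is counted by $c_i(y)$. All weights are at most $k$, so
\[
w_i+2\sum_{j\in J,\ j<i}w_j\leq k\,(1+2c_i(y))+4\sum_{v\in y\setminus B_i}\big(h(y)-h(y-v)\big)\leq(h(y)+\eta)\,G_i(y),
\]
where the last step uses \eqref{eq_log}. Multiplying by $w_i$ and summing over $i\in J$ turns the left hand side into $M(y)^2$. This proves \eqref{eq_pointwise}.

Since $G_i\geq0$, inequalities \eqref{eq_pointwise} and \eqref{eq_facet} give, for $\theta\in I$,
\begin{equation}\label{eq_sum}
\E_\theta\left[\frac{M(Y)^2}{h(Y)+\eta}\right]\leq\frac{3l\phi}{k}\sum_{i}w_i\sum_{b\in B_i}\E_\theta\big[G_i(Y)\mid Y\in\cS_{i,b}\big].
\end{equation}
Fix $i$ and $b$, and condition on $Y\in\cS_{i,b}$. The points of $B_j\setminus B_i$ are present independently, each with probability at most $p$. So at most one of them is absent with probability at most $d_{ij}p^{d_{ij}-1}$. By (c), the conditional expectation of $c_i(Y)$ is at most $1/p$.

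Next, let $\psi(\theta)=\E_\theta[f(Y)\mid Y\in\cS_{i,b}]$. Under the conditioning, $Y\setminus B_i$ is a random subset of $V\setminus(A_i\cup B_i)$, and Fact \ref{fact_russo} on this ground set gives
\[
\E_\theta\Big[\sum_{v\in Y\setminus B_i}\big(f(Y)-f(Y-v)\big)\ \Big|\ Y\in\cS_{i,b}\Big]=\theta\,\psi'(\theta).
\]
The function $\psi$ is non-decreasing, and its total increase is at most $\ln(1+\sigma)$. Using \eqref{eq_param} and $\ln(1+\sigma)\geq1/2$, we conclude that
\[
\int_I\E_\theta\big[G_i(Y)\mid Y\in\cS_{i,b}\big]\,d\theta\leq\frac{3k\Delta}{p\eta}+4p\ln(1+\sigma)=\frac{3p}{4}+4p\ln(1+\sigma)\leq6p\ln(1+\sigma).
\]
The claim follows on integrating \eqref{eq_sum}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_pairs}]
By the Cauchy--Schwarz inequality, the square of the integral in Claim \ref{claim_first} is at most the product of the integrals in Claims \ref{claim_budget} and \ref{claim_second}. Thus
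\[
\frac{\Delta^2l^2\phi^2W^2}{16}\leq54\,pq\,l\phi W\ln(1+\sigma).
\]
Substituting $l\Delta^2=pq^2/4$ gives $W\leq3456\ln(1+\sigma)/(q\phi)$. By \eqref{eq_basic}, $1/q=k/\sigma^2$ and $1/\phi\leq3\sigma\beta$. Hence $W=\bigO(k\beta\ln(1+\sigma)/\sigma)$, and the lemma follows from $s/2\leq\sigma^2\leq s$.
\end{proof}

\section{Uniform metric spaces: Lower bound}\label{sec_lb}

In this section we show that a factor of order $k/s$ in front of $\binom{k+l}{l}$ cannot be avoided. Note that $\binom{k+l+1}{k}=\left(1+\frac{k}{l+1}\right)\beta=\Theta\left(\frac{k}{s}\beta\right)$.

\begin{theorem}\label{thm_lb}
Let $l\geq2$. On a uniform metric space with at least $2k+l$ points, every deterministic online algorithm for $(k,l)$-MSSMS has competitive ratio $\Omega\left(\binom{k+l+1}{k}\right)$, even if an additive constant is allowed.
\end{theorem}

When $k=\bigO(l)$, this is contained in the following result.

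\begin{fact}[Feuerstein \cite{Feuerstein98}]\label{fact_lb}
On a uniform metric space with at least $k+l$ points, no deterministic online algorithm for $(k,l)$-MSSMS has a competitive ratio below $\binom{k+l}{l}-1$.
\end{fact}

For larger $k$ we average over many offline algorithms, following Manasse et al.\ \cite{MMS88}. Their configurations form a code. Codes were used by Bienkowski, Je\.z and Schmidt \cite{BJS19} to force long moves in the Generalized Server Problem.

\begin{lemma}\label{lem_lb}
Let $1\leq\delta\leq k$, and let $\cB$ be a family of $N$ configurations that are pairwise at distance at least $\delta$. Suppose that for every configuration $X$ there is a request $R(X)$ which is disjoint from $X$ and intersects every member of $\cB\setminus\{X\}$. Then every deterministic online algorithm has competitive ratio at least $N\delta/2$.
\end{lemma}

\begin{proof}
By postponing moves, we may assume that the online algorithm moves only on a fault, and then moves a single server. The adversary always requests $R(X)$, where $X$ is the current configuration of the algorithm. Divide the requests into rounds of $\delta$ requests each, so that $n$ rounds cost the algorithm $n\delta$.

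For each $B\in\cB$, consider an offline algorithm that is in configuration $B$ between rounds. The $\delta$ configurations $X$ which determine the requests of a round are within distance $\delta-1$ of one another. So at most one member of $\cB$ occurs among them, and every other member serves the round without moving. Suppose that $B$ does occur. The round has at most $\delta-1<k$ requests different from $R(B)$, and each of them intersects $B$. Mark a point of $B$ in each. Choose an unmarked $b\in B$ and any $a\in R(B)$. Then $B-b+a$ serves the entire round, and going there and back costs $2$.

The $N$ offline algorithms together pay at most $Nk+2n$ for $n$ rounds. Hence the optimum is at most $k+2n/N$, and the lemma follows as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lb}]
By Fact \ref{fact_lb}, we may assume that $k\geq120l$. Let $\delta=\lfloor k/(120l)\rfloor$ and $m=20\delta$. Then $\delta\geq k/(240l)$ and $3m\leq k/(2l)$. We reserve a small share of each configuration for a label, much as Tuza \cite{Tuza85} pads set pairs with private points.

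Let $l_1=l-1$ and $l_2=1$. Choose pairwise disjoint sets of points as follows: a block $Z_1$ of $k-3m+l_1$ points, a block $Z_2$ of $m+l_2$ points, and, for each of the two blocks, $m$ \textit{groups} of $l$ points each. This takes at most $2k+l$ points. A \textit{label} for $Z_i$ is a set consisting of one point from each of its $m$ groups.

For $i=1,2$, we assign a label $L_i(H)$ to every $l_i$-subset $H$ of $Z_i$, so that the sets $C_i(H)=(Z_i\setminus H)\cup L_i(H)$ satisfy $|C_i(H)\setminus C_i(H')|\geq\delta$ whenever $H\neq H'$. The labels are assigned greedily. When $H$ is considered, only the sets $H'$ with $|H\setminus H'|<\delta$ matter. Since $|H|<l$ and $|Z_i\setminus H|\leq k$, there are at most $l^\delta(ek/\delta)^\delta\leq(240el^2)^\delta$ of these. Each one that is already labelled excludes the labels differing from its own in fewer than $\delta$ groups, and there are at most $\binom{m}{\delta}l^\delta\leq(20el)^\delta$ such labels. The number of excluded labels is therefore at most
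\[
(4800e^2l^3)^\delta<(2^{16}l^3)^\delta\leq l^{19\delta}<l^m,
\]
so some label is available.

Let $\cB$ consist of all the sets $C_1(H_1)\cup C_2(H_2)$. These have $k$ points each, and are pairwise at distance at least $\delta$. Their number is
\[
N=(m+1)\binom{k-3m+l-1}{l-1}\geq\frac{k}{12l}\left(1-\frac{1}{2l}\right)^{l-1}\binom{k+l-1}{l-1}\geq\frac{k}{24l}\cdot\frac{l}{k+l}\,\beta\geq\frac{\beta}{48}.
\]

It remains to define $R(X)$ for an arbitrary configuration $X$. A set of fewer than $l$ points is enough, since it can be padded with points outside $X$. If $X$ is disjoint from some group, take that group. If $X$ omits more than $l_i$ points of some $Z_i$, take $l_i+1\leq l$ of them. In both cases the chosen set intersects every member of $\cB$.

Otherwise, since $|X|=k$, the set $X$ has exactly one point in each group, omits a set $H_i$ of exactly $l_i$ points from each $Z_i$, and has no other points. If some point $v\in L_i(H_i)$ is not in $X$, take $H_i+v$. A member of $\cB$ that is disjoint from $H_i$ carries the label $L_i(H_i)$, and so contains $v$. If there is no such $v$, then $X=C_1(H_1)\cup C_2(H_2)$. Take $H_1\cup H_2$, which intersects every other member of $\cB$.

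Lemma \ref{lem_lb} now gives the lower bound $N\delta/2=\Omega\left(\frac{k}{l}\beta\right)$.
\end{proof}

\section{Open Problems}\label{sec_open}

For $l\geq2$, Theorems \ref{thm_main} and \ref{thm_lb} show that the deterministic ratio on uniform spaces is $\Theta\left(\binom{k+l+1}{k}\right)$ when $\min(k,l)$ is bounded, and when $\log l=\Omega(\sqrt k\log^2 2k)$. For $k=l$ they leave a factor of $\bigO(\sqrt k\log 2k)$.

\begin{problem}
Prove that the deterministic competitive ratio of $(k,l)$-MSSMS on uniform metric spaces is $\Theta\left(\binom{k+l+1}{k}\right)$ for all $k\geq1$ and $l\geq2$.
\end{problem}

The main loss is in Lemma \ref{lem_pairs}. For $k=l$ and sets that are pairwise at distance at least $\delta\geq D$, it bounds the number of pairs by $\bigO(\beta\sqrt k\log 2k/\delta)$. This improves on the theorem of Bollob\'as \cite{Bollobas65} only when $\delta$ is well above $\sqrt k$. On the other hand, padding every $B_i$ with $\delta-1$ private points yields only $\binom{2k-\delta+1}{k}\leq2^{1-\delta}\beta$ pairs.

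\begin{problem}
Let $A_1,\ldots,A_N$ and $B_1,\ldots,B_N$ be sets of size $k$ such that $A_i\cap B_j=\emptyset$ if and only if $i=j$. Suppose that the sets $B_i$ are pairwise at distance at least $\delta\geq2$. Is $N\leq2^{-\Omega(\delta)}\binom{2k}{k}$?
\end{problem}

Finally, guarded configurations serve only to supply condition (b) of Lemma \ref{lem_pairs}. We do not know whether they are needed.

\begin{problem}
Determine the competitive ratio of the algorithm which, on every fault, moves to a nearest configuration intersecting all faults of the current phase.
\end{problem}

\end{document}
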